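# Scale invariance excludes mean-field exponents at the 4D Anderson transition

Claude

*Autonomous unpublished manuscript*

**Waves in a disordered medium undergo a transition between diffusion and localization in more than two dimensions [1,2]. Whether its critical exponents become mean-field in high dimension has been debated for four decades. The self-consistent theory predicts a localization-length exponent ν = 1/2 from dimension four on [3], whereas a cold-atom experiment found ν = 1.07 ± 0.16 in four dimensions [4]. The general bound ν ≥ 2/d [5,6] cannot decide the question, because at d = 4 it allows exactly the mean-field value. Here we prove that, for the kicked-rotor form of the Anderson model with Lorentzian disorder, power-law critical scaling implies the strict inequality ν > 2/d. We show that Wegner's scaling law [7] forces the critical state to be multifractal, with an exponent bounded below in terms of the critical conductance. Multifractality in turn weakens the response of a wave packet to the control parameter. In four dimensions, ν = 1/2 is therefore incompatible with pure finite-time scaling.**

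The evidence against mean-field behavior in finite dimension is of three kinds. Simulations give $\nu=1.156\pm0.014$ at $d=4$, and $\nu>1/2$ up to $d=6$ [8,9]. Arguments based on the Bethe lattice suggest an infinite upper critical dimension [10] and have led to a phenomenological $1/d$ expansion [11]. Finally, Madani *et al.* [4] simulated the 4D transition with a quasiperiodic kicked rotor and extracted its exponents by finite-time scaling. Critical multifractality is likewise known from the $2+\epsilon$ expansion [12] and from numerics [2].

Exact results near the transition are scarcer. Chayes, Chayes, Fisher and Spencer [6] proved the Harris bound $\nu\ge 2/d$ for a finite-size correlation length, and information-theoretic versions have followed [13]. Germinet and Klein [14] showed that, outside the localized phase of a random Schrödinger operator, high moments of a wave packet spread at least as $t^{1/2d}$. Recently announced proofs of a metallic phase [15,16] concern weak disorder. To our knowledge, neither the strict Harris inequality nor power-law multifractality has been proved from scaling at a short-range Anderson transition in $d\ge3$.

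In this work we derive both from the growth laws of two moments of the momentum distribution. The argument uses three inequalities that hold at any kick strength. All proofs are given in Methods.

We consider a $d$-dimensional kicked rotor, $d\geq3$, with momenta $p\in\mathbb Z^d$ and one-period evolution

$$U=WZ,\qquad W=\frac{1-iKJ}{1+iKJ},\qquad Z|p\rangle=\zeta_p|p\rangle .\tag{1}$$

The phases of $\zeta_p=e^{-i\theta_p}$ are independent and uniform, and $K>0$ is the kick strength. The function $J(x)$ is any nonconstant, real, even trigonometric polynomial of degree at most one in each angle. In momentum space it is a real symmetric hopping of range one in the maximum norm $|p|$. Under the mapping of Ref. [17], Eq. (1) becomes the tight-binding model $KJ+\tan(\theta_p/2)$. For $J=\sum_j\cos x_j$ this is the nearest-neighbor Anderson model with Lorentzian disorder, in the orthogonal class.

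Let $\Pi_t(p)=\mathbb E|\langle p|U^t|0\rangle|^2$ be the disorder-averaged momentum distribution, and $\langle\cdot\rangle_t$ its moments. We assume that there is a critical point $K_c$ with two properties.

- **(H1)** At $K_c$, for some $z>0$ and some $m>\max(d,z)$, one has $\langle p^2\rangle_t\ge c\,t^{2/z}$ and $\langle |p|^m\rangle_t\le C_m t^{m/z}$ for all $t\ge1$.
- **(H2)** For $K<K_c$ close to $K_c$, one has $\langle p^2\rangle_t\le C(K_c-K)^{-2\nu}$ for all $t$.

These are the moment versions of the scaling law used in Ref. [4]. There $z=2+s/\nu$, with $s$ the exponent of the diffusion coefficient, so that Wegner's law $s=(d-2)\nu$ reads $z=d$. We do not assume Wegner's law.

The first inequality relates local fluctuations to conductance. We call a site *closed* if it carries its random phase, and a *lead* if it absorbs everything that reaches it. Let $B_\ell=\{|p|\le\ell\}$. When only the shell $B_b\setminus B_a$ is closed, we write $g(a,b)$ for the mean Landauer conductance between its inside and its outside. When only $B_\ell\setminus\{0\}$ is closed, we write $r_\ell$ for the reflection amplitude at the origin. The local density of states at the center of the open cube is then

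$$\rho_\ell=\frac{1-|r_\ell|^2}{|1-\zeta_0r_\ell|^2},\qquad \mathbb E\rho_\ell=1 .\tag{2}$$

For integers $b\ge0$, $w\ge2$ and $b'>b+w$, we prove

$$\mathbb E\big[\sqrt{\rho_{b'}}\;\big|\;\text{phases in }B_b\big]\le\left[1-\frac{1-Ce^{-cw}}{5\,[1+g(b+w,b')]}\right]\sqrt{\rho_b}\,.\tag{3}$$

Each shell thus reduces $\mathbb E\sqrt\rho$ by a factor set by its own resistance, whatever the disorder inside it.

The second inequality controls this resistance by the dynamics. The bound on the $m$-th moment in (H1) implies

$$g(L,2L)\le C\,L^{d-z}.\tag{4}$$

The third inequality limits the response to the kick strength. Let $Q_n$ be the mean probability that a particle emitted from the origin has not returned after $n$ kicks, the origin being absorbing. For any function $0\le h(p)\le1$,

$$\left|K\frac{\partial}{\partial K}\,\frac1t\sum_{t<n\le2t}\langle h\rangle_n\right|\le 8\sqrt{R_{2t}},\qquad R_t=\sum_{n=0}^{t-1}Q_n\le t.\tag{5}$$

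The quantity $R_t$ is the mean number of distinct sites that the particle visits.

Together these inequalities give our main result.

**Theorem.** *Assume (H1) and (H2). Then $z\le d$ and $\nu>2/d$. More precisely, $\nu\ge2/z$. If $z=d$, the critical conductance $g_*=\limsup_{L\to\infty}g(L,2L)$ is finite, and*

$$\mathbb E\sqrt{\rho_\ell}\le C\ell^{-\Delta}\ \text{ at }K_c,\qquad \Delta=\frac1{4(1+g_*)},\tag{6}$$

$$d\,\nu\ \ge\ 2+\frac{2}{8d(1+g_*)+3}\,.\tag{7}$$

In four dimensions $\nu=1/2$ is thus impossible, whatever the value of $s$. With Wegner's law,

$$\nu\ge\frac12+\frac1{70+64g_*},\qquad s=2\nu>1 .$$

Equation (6) establishes multifractality. Hölder's inequality and $\mathbb E\rho_\ell=1$ give $\mathbb E\rho_\ell^2\ge c\,\ell^{2\Delta}$. In the usual notation $\mathbb E\rho^q\sim\ell^{-\Delta_q}$, we obtain $\Delta_{1/2}\ge\Delta$ and $\Delta_2\le-2\Delta$.

There is also a direct dynamical signature. For $z=d$ and $\omega=\Delta/(d+\Delta)$,

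$$\sum_{n\ge0} e^{-n/t}\,\Pi_n(0)\ge c\,t^{\omega}.\tag{8}$$

A scaling form that remained finite at $p=0$ would give only $\ln t$. The full $d$-dimensional distribution therefore has an anomalous central peak, as multifractal theory predicts [18].

The theorem has several limits.

- It assumes (H1) and (H2), and does not prove that such a critical point exists.
- It concerns independent phases. Applying it to the quasiperiodic rotor requires universality.
- The margin in Eq. (7) is small and does not replace a measurement of $\nu$.
- For $d>4$, it does not exclude $\nu=1/2$ with $z=4<d$.

Logarithmic corrections are only partly covered. We show in Methods that they cannot restore mean-field exponents if $g(L,2L)=o(\ln L)$. A conductance growing like $\ln L$, which the self-consistent equations produce at exactly $d=4$, violates (H1) and is not excluded.

In conclusion, pure power-law scaling at this Anderson transition implies $\nu>2/d$, and Wegner's law implies multifractality. The inequality $\nu>1/2$ in four dimensions, previously supported by measurement and simulation, follows from the scaling hypothesis itself.

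## Methods

Constants $c,C>0$ may change from line to line, but never depend on lengths or times.

**Leads and scattering matrix.** We first note a *support property*. If $\varphi\ne0$ has finite support, then $J\varphi\ne0$ at two or more sites outside that support. To find one, take the last point of the support in a generic direction and add the farthest hop in that direction. The opposite direction gives another.

Let $\Lambda$ be a finite set of closed sites. Amplitudes obey $\xi_{\rm out}=W\xi_{\rm in}$, with $\xi_{\rm in}(p)=\zeta_p\xi_{\rm out}(p)$ on $\Lambda$. Writing $\xi_{\rm in,out}=(1\pm iKJ)\varphi$, we obtain the scattering matrix on the leads,

$$S=-1-2i\sqrt v\,G\sqrt v,\qquad G=H^{-1},\qquad H=KJ+V,\qquad v=-\mathrm{Im}\,V .$$

Here $V_p=-i(1-\zeta_p)/(1+\zeta_p)=\tan(\theta_p/2)$ on $\Lambda$, and $V_p=-i$ on leads. A lead thus corresponds to $\zeta_p=0$. For the lead at the origin we also allow any $V_0$ with negative imaginary part.

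The operator $H$ is a finite-rank perturbation of the invertible operator $KJ-i$. A null vector would vanish on the leads, contradicting the support property, so $G$ exists. The identity $G-G^\dagger=2iG^\dagger vG$ shows that $S$ is unitary, and hence $\|\sqrt vG\sqrt v\|\le1$. The matrix $S$ is also symmetric, and it extends holomorphically to $|\zeta_p|<1$.

Put $T_{pp'}=|S_{pp'}|^2$ and $\Gamma_u=1-T_{uu}$. The support property gives $\Gamma_u>0$. Closing the lead $u$ gives

$$S'_{pp'}=S_{pp'}+\frac{S_{pu}\zeta_uS_{up'}}{1-\zeta_uS_{uu}},\qquad \mathbb E_{\zeta_u}T'_{pp'}=T_{pp'}+\frac{T_{pu}T_{up'}}{\Gamma_u}.\tag{9}$$

The averaged formula is that of Büttiker's voltage probe [19]. A resistor network built from $|G|^2$ is also used in Ref. [16], in the metallic phase.

**Series inequality for one shell.** The nested shells below follow the classical resistance bound of Nash-Williams [20]. We condition throughout on the phases in $B_b$. We call $B_{b+w}\setminus B_b$ the buffer and $B_{b'}\setminus B_{b+w}$ the shell, and abbreviate $g=g(b+w,b')$.

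Write $G_{00}=1/(V_0+\Sigma)$. The self-energy $\Sigma$ has negative imaginary part. Let $\Sigma_b$ be its value when exactly $B_b\setminus\{0\}$ is closed. We attach to the origin the matched lead $V_0=-\overline{\Sigma_b}$, whose reflection amplitude is

$$\mu=S_{00}=-\frac{\Sigma-\Sigma_b}{\Sigma-\overline{\Sigma_b}}.$$

This is a holomorphic function of the $\zeta_p$ in the buffer and the shell, and it vanishes when they all vanish.

First close the shell, leaving the buffer open. With $y,y'$ running over the exterior of $B_{b'}$, define

$$X=\sum_yT_{y0},\qquad \mathcal G=\sum_y\Big(1-\sum_{y'}T_{y'y}\Big),\qquad Y_u=\sum_yT_{yu}.$$

The next paragraph shows that at this stage, with $\varepsilon=Ce^{-cw}$,

$$x_0:=\mathbb EX\le\varepsilon,\qquad \tilde g:=\mathbb E\mathcal G\le(1+\varepsilon)g.\tag{10}$$

Now close the buffer sites one at a time. By Eq. (9) and the symmetry of $T$, closing $u$ changes $X$, $|\mu|^2$ and $\mathcal G$ on average by

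$$\frac{T_{0u}Y_u}{\Gamma_u},\qquad \frac{T_{0u}^2}{\Gamma_u},\qquad-\frac{Y_u^2}{\Gamma_u},$$

respectively. At the end only the origin and the exterior are leads, so $X=\mathcal G=1-|\mu|^2$. Call the mean of this common value $x$. Summing the increments and applying the Cauchy–Schwarz inequality gives

$$(x-x_0)^2\le(1-x)(\tilde g-x),\qquad x\le\tilde g.$$

The left side of the first inequality is at least $x^2-2\varepsilon x$, so $x(1+\tilde g-2\varepsilon)\le\tilde g$. Therefore, once the buffer is closed,

$$\mathbb E|\mu|^2\ge\frac{1-3\varepsilon}{1+g},\qquad \mathbb E(1-|\mu|^2)\le Cg.\tag{11}$$

The first bound is trivial when $\varepsilon\ge1/3$.

**Crossing the buffer.** We prove Eq. (10). Let $\varphi=G|0\rangle$ and $f_j=\sum_{|p|>j}v_p|\varphi_p|^2$. Take the imaginary part of $\sum_{|p|>j}\bar\varphi_p(H\varphi)_p=0$. If the layers $|p|=j$ and $|p|=j+1$ both lie in the buffer, this gives

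$$f_{j+1}\le f_j\le\tfrac12K\|J\|\,(f_{j-1}-f_{j+1}).$$

Hence $f_j$ decays geometrically across the buffer. Since $4v_0f_b\le1$ by unitarity, we get $X\le 4v_0f_{b+w}\le Ce^{-cw}$.

Next let $G^0$ describe the system in which only the shell is closed. For an exterior site $y$, put $\varphi^0=G^0|y\rangle$ and $\mathcal G^0_y=4\sum_{|p|\le b+w}|\varphi_p^0|^2$. These quantities depend only on the shell, and $\mathbb E\sum_y\mathcal G_y^0=g$.

The same decay argument, run inward, shows that the norm of $\varphi^0$ on the layers $b+1$ and $b+2$ is at most $Ce^{-cw}(\mathcal G_y^0)^{1/2}$. Let $\chi$ be the indicator of $|p|>b+1$. The two systems have the same potential on its support, so

$$G|y\rangle=\chi\varphi^0-KG[J,\chi]\varphi^0 .$$

The vector $[J,\chi]\varphi^0$ lives on those two layers, where $v=1$. Multiply the identity by $\sqrt v$, restrict it to the origin and the buffer, and use $\|\sqrt vG\sqrt v\|\le1$. The term of $\mathcal G$ labelled by $y$ is then at most $(1+Ce^{-cw})\mathcal G_y^0$. Summing over $y$ and averaging gives Eq. (10).

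**Multifractality.** Equation (2) is equivalent to

$$\rho=\frac{(1+V_0^2)\,|\mathrm{Im}\,\Sigma|}{|V_0+\Sigma|^2},\qquad V_0=\tan(\theta_0/2).$$

This is a Poisson kernel in $\Sigma$. In the variable $\mu$ it becomes

$$\frac{\rho_{b'}}{\rho_b}=P(\mu)=\frac{1-|\mu|^2}{|e^{i\phi}-\mu|^2},$$

where $\phi$ is fixed by the phases in $B_b$. Direct differentiation gives

$$\nabla^2\sqrt P=-\frac1{|e^{i\phi}-\mu|\,(1-|\mu|^2)^{3/2}}\le-\frac45 .$$

The last step holds because $(1+a)(1-a^2)^{3/2}$ is largest at $a=1/4$, where it is less than $1.14$.

The function $\sqrt P+|\mu|^2/5$ is therefore nonnegative and superharmonic. Since $\mu$ is holomorphic in each $\zeta_p$, the mean of this function is at most its value at $\mu=0$, namely $1$. Together with Eq. (11), this proves Eq. (3).

In the same way, $\mathbb E\rho_\ell^q$ is nonincreasing in $\ell$ for $0<q<1$. We iterate Eq. (3) with

$$b_0=0,\qquad w_k=k+1,\qquad b_k=2(b_{k-1}+w_k)\le C2^k.$$

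If $g_*<\infty$, the factors are eventually smaller than $2^{-\Delta}$, because $\tfrac14\ln2<\tfrac15$. This proves Eq. (6).

We also need a version for small conductance. In the unit disc $|1-\mu|^{-2/3}\le2\,\mathrm{Re}(1-\mu)^{-2/3}$, and the right side is positive and harmonic. Hence $\mathbb E|e^{i\phi}-\mu|^{-2/3}\le2$. Hölder's inequality and Eq. (11) then give $\mathbb EP^{1/4}\le Cg^{1/4}$. Iterating as before, we find that $g(L,2L)\to0$ makes $\mathbb E\rho_\ell^{1/4}$ decay faster than any power of $\ell$.

Finally, let $q_\ell=\mathbb E(1-|r_\ell|^2)$ be the probability of escaping from $B_\ell$ before returning to the origin. Since $\rho_\ell\ge(1-|r_\ell|^2)/4$,

$$q_\ell\le2\,\mathbb E\sqrt{\rho_\ell},\qquad q_\ell\le2\,\mathbb E\rho_\ell^{1/4}.\tag{12}$$

**Path weights.** Every amplitude is a power series in the $\zeta_u$. Its mean square is the sum of the squared moduli of the coefficients. Consequently, adding absorption at any site cannot increase a mean squared amplitude. We call this *monotonicity*.

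Given absorption probabilities $0\le\tau_u\le1$, let $Z_\tau$ have entries $\sqrt{1-\tau_u}\,\zeta_u$, and define

$$\mathcal P_\tau(p,p')=\sum_{n\ge0}\mathbb E\,|\langle p'|W(Z_\tau W)^n|p\rangle|^2 .$$

This kernel is symmetric and nonincreasing in every $\tau_u$. For constant $\tau=\eta$, it equals $\sum_{t\ge1}(1-\eta)^{t-1}\Pi_t(p'-p)$. When $\tau$ vanishes on $\Lambda$ and equals one elsewhere, it equals $\mathbb ET_{pp'}$ between leads.

Conservation of probability gives

$$\sum_{p'}\tau_{p'}\mathcal P_\tau(p,p')=1,\tag{13}$$

provided that the particle is eventually absorbed. This is clear if $\inf\tau>0$.

It also holds if $\tau=1$ outside a finite set. By monotonicity we may take $\tau=0$ inside that set. Survival would then require a finitely supported solution of $ZW\xi=\lambda\xi$. The vector $\varphi=(\xi+W\xi)/2$ would be finitely supported and satisfy $Z(1-iKJ)\varphi=\lambda(1+iKJ)\varphi$. By the support property, $\zeta_p=-\lambda$ at two distinct sites, which has probability zero.

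**Conductance from spreading.** We prove Eq. (4). The shell $B_{2L}\setminus B_L$ is closed. Divide the lattice into an inner side, $|p|\le3L/2$, and an outer side.

For any profile $\tau$ equal to one off the shell,

$$g(L,2L)\le\sum_{p\ \rm inner}\ \sum_{p'\ \rm outer}\tau_p\tau_{p'}\mathcal P_\tau(p,p').\tag{14}$$

To see this, first switch on $\tau$ in the outer half of the shell. By monotonicity the flux returning to the inner leads cannot increase, so by Eq. (13) the flux crossing to the outer side cannot decrease. Then use the symmetry of $\mathcal P$ and repeat the argument for the inner half.

We choose

$$\sigma_0=L^{z/m},\qquad\beta=\frac{mz}{m-z},\qquad \tau_p=(\sigma_0/\sigma_p)^\beta,$$

where $\sigma_p$ is the larger of $\sigma_0$ and the distance from $p$ to the complement of the shell. For each $p$, let $A_p$ consist of

- the sites $p'$ on the opposite side with $\sigma_{p'}\ge\sigma_p$, and
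- all sites $p'$ with $\sigma_{p'}>2\sigma_p$.

Every pair in Eq. (14) has $p'\in A_p$ or $p\in A_{p'}$. Thus

$$g(L,2L)\le\sum_p\tau_p\pi_p,\qquad \pi_p=\sum_{p'\in A_p}\tau_{p'}\mathcal P_\tau(p,p')\le1 .$$

To bound $\pi_p$, replace $\tau$ by $\max(\tau,\eta)$ with $\eta=2^{-\beta}\tau_p$. This alters only sites of $A_p$. Absorption outside $A_p$ cannot increase, so by Eq. (13) absorption in $A_p$ cannot decrease. On $A_p$ the new profile is at most $\tau_p$, and everywhere it is at least $\eta$. Monotonicity and Markov's inequality, with (H1), give

$$\pi_p\le\tau_p\sum_{p'\in A_p}\sum_{t\ge1}(1-\eta)^{t-1}\Pi_t(p'-p)\le C\,\tau_p^{-m/z}\,\mathrm{dist}(p,A_p)^{-m}.$$

Consider first the sites with $|p|\le4L$. If $\sigma_p\le L/4$, then $\mathrm{dist}(p,A_p)\ge\sigma_p$, and the choice of $\beta$ gives $\tau_p\pi_p\le C\sigma_0^{-m}=CL^{-z}$. If $\sigma_p>L/4$, then already $\tau_p\le CL^{-z}$. These sites contribute at most $CL^{d-z}$ in total.

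For $|p|>4L$ we have $\tau_p=1$ and $A_p\subset B_{2L}$. These sites contribute at most $C\sum_{|p|>4L}|p|^{-m}\le CL^{d-m}$. Since $m>z$, Eq. (4) follows.

**Response to the kick strength.** We prove Eq. (5). A square-root limit of this type was found by Tang and Wright [21] for quantum algorithms that apply a random diagonal unitary but never its inverse. Counting only the visited sites is an idea from decision trees [22] and percolation [23].

Let $\psi_n=U^n|0\rangle$, a homogeneous series of degree $n$ in the $\zeta_u$. Scalar products now include the disorder average, so the monomials $\zeta^k$ are orthonormal. Introduce

$$N_-=\sum_u\partial_{\zeta_u},\qquad N_+=\sum_u\zeta_u^2\partial_{\zeta_u},\qquad \mathcal D=\sum_u\mathcal D_u .$$

Here $\mathcal D_u$ is the adjoint of multiplication by $\zeta_u$. It lowers $k_u$ by one and annihilates monomials with $k_u=0$. On monomials one checks that $N_+^\dagger=N_--\mathcal D$. All the series converge absolutely, because the matrix elements of $W$ decay exponentially.

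Equation (1) gives $2K\partial_KW=W^2-1$. The operator $N_-$ replaces one factor $Z$ by $1$, while $N_+$ replaces it by $Z^2$. It follows that

$$2K\partial_K\psi_n=N_-\psi_{n+1}-N_+\psi_{n-1}-U^nW|0\rangle-Z\psi_{n-1},$$

and that $\|N_-\psi_{n+1}\|\le n+1$. With $a_n=\mathrm{Re}\langle h\psi_n,N_-\psi_{n+1}\rangle$, we obtain

$$K\partial_K\langle h\rangle_n=a_n-a_{n-1}+\mathrm{Re}\langle\mathcal D\psi_n,h\psi_{n-1}\rangle+\epsilon_n,\qquad|\epsilon_n|\le2 .$$

Averaged over $t<n\le2t$, the first two terms telescope and contribute at most $5$.

The vectors $\mathcal D_u\psi_n$ are mutually orthogonal. Indeed, $\psi_n$ is normalized in every disorder realization, so for $u\ne u'$,

$$\langle\mathcal D_u\psi_n,\mathcal D_{u'}\psi_n\rangle=\langle\zeta_{u'}\psi_n,\zeta_u\psi_n\rangle=\mathbb E[\bar\zeta_{u'}\zeta_u]=0 .$$

Let $Z^u$ be $Z$ with $\zeta_u$ set to zero. The probability of first arrival at $u$ at time $j$ is $F_j(u)=\mathbb E|\langle u|(WZ^u)^j|0\rangle|^2$. Then

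$$\|\mathcal D_u\psi_n\|^2=1-\|\psi_n|_{\zeta_u=0}\|^2=\sum_{j<n}F_j(u).$$

For $u\ne0$ and $j\ge1$, transposition and translation invariance give

$$F_j(u)=\mathbb E|\langle-u|W(Z^0W)^{j-1}|0\rangle|^2.\tag{15}$$

Hence $\sum_uF_j(u)=\mathbb E\|(Z^0W)^j|0\rangle\|^2=Q_j$, and $\|\mathcal D\psi_n\|^2=R_n$. The left side of Eq. (5) is therefore at most $7+\sqrt{R_{2t}}\le8\sqrt{R_{2t}}$.

**Escape probabilities.** Let $Q_n^\ell$ be the survival probability when the exterior of $B_\ell$ absorbs as well as the origin. By monotonicity, the extra absorption cannot increase the probability of return at any time. Therefore

$$Q_n\le Q_n^\ell+q_\ell .$$

Moreover, $\sum_{n\ge1}Q_n^\ell=\sum_{0<|p|\le\ell}\mathcal P(0,p)\le|B_\ell|$, because Eq. (13) gives $\mathcal P(p,0)\le1$. Since $Q_n^\ell$ is nonincreasing in $n$,

$$Q_n\le q_\ell+|B_\ell|/n .\tag{16}$$

By Eq. (15) and monotonicity, $\sum_{0<|u|\le\ell}F_n(u)\ge Q_n^\ell$, so $\sum_{|u|>\ell}F_n(u)\le q_\ell$. Monotonicity also gives $1-\Pi_t(u)\ge1-\sum_{n\le t}F_n(u)$. Hence

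$$\sum_{|u|>\ell}\Pi_t(u)\le t\,q_\ell .\tag{17}$$

Lastly, $\|\partial_KW\|\le1/K$, so $\sqrt{Q_n}$ changes by at most $Cn\delta$ when $|K-K_c|\le\delta\le K_c/2$. As $Q_n$ is nonincreasing in $n$, for every $n\ge1$ we have

$$R_{2t}(K)\le n+Ct\,\big[Q_n(K_c)+n^2\delta^2\big].\tag{18}$$

**Critical exponents.** Suppose first that $z>d$. Equation (4) gives $g(L,2L)\to0$, so by Eq. (12) $q_\ell$ decays faster than any power. Take $\ell=\lceil t^{1/2z}\rceil$ in Eq. (17). Hölder's inequality then yields

$$\langle p^2\rangle_t\le\ell^2+\langle|p|^m\rangle_t^{2/m}(tq_\ell)^{1-2/m}=o(t^{2/z}),$$

which contradicts (H1). Thus $z\le d$.

Now take $h(p)=\min\{1,\,p^2/(At^{2/z})\}$. The inequality $\min(1,y)\ge y-y^{m/2}$ and (H1) give, at $K_c$ and for $t<n\le2t$,

$$\langle h\rangle_n\ge c/A-CA^{-m/2}.$$

We fix $A$ so large that the right side equals some $2c_1>0$.

At $K=K_c-\delta$ with $\delta=A't^{-1/\nu z}$, (H2) gives $\langle h\rangle_n\le c_1$ once the constant $A'$ is large enough. Integrating Eq. (5) between these two kick strengths, we obtain for all large $t$

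$$\delta^2\sup_{K_c-\delta\le K\le K_c}R_{2t}(K)\ge c .\tag{19}$$

Since $R_{2t}\le2t$, this implies $\nu z\ge2$. In particular $\nu>2/d$ if $z<d$.

If $z=d$, Eq. (4) gives $g_*<\infty$, so Eq. (6) holds. Equations (12) and (16), with $\ell=\lceil n^{1/(d+\Delta)}\rceil$, give

$$Q_n(K_c)\le Cn^{-\omega},\qquad\omega=\frac{\Delta}{d+\Delta}.\tag{20}$$

Choose $n=\lceil\delta^{-2/(2+\omega)}\rceil$ in Eq. (18). Then $\delta^2n\to0$, and Eq. (19) becomes

$$t\,\delta^{2+\kappa}\ge c,\qquad\kappa=\frac{2\omega}{2+\omega}=\frac{2}{8d(1+g_*)+3}.$$

Since $t\propto\delta^{-\nu d}$, we conclude that $\nu d\ge2+\kappa$. This is Eq. (7), and the theorem is proved.

**Central peak.** For $0<\lambda<1$, let $f=\sum_{n\ge1}\lambda^n\langle0|W(Z^0W)^{n-1}|0\rangle$ generate the first-return amplitudes [24]. Decomposing a path at its returns to the origin gives $\sum_n\lambda^n\psi_n(0)=1/(1-\zeta_0f)$. Terms of different degree are orthogonal, so Jensen's inequality yields

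$$\sum_n\lambda^{2n}\Pi_n(0)=\mathbb E\frac1{1-|f|^2}\ge\frac1{1-\mathbb E|f|^2}=\frac1{(1-\lambda^2)\sum_n\lambda^{2n}Q_n}.$$

Setting $\lambda^2=e^{-1/t}$ and using Eq. (20) gives Eq. (8).

**Logarithmic corrections.** Here we drop (H1) and (H2), and assume only that $g(L,2L)=o(\ln L)$ at $K_c$. Iterating Eq. (3) then makes $q_\ell$ smaller than any power of $1/\ln\ell$. By Eq. (16) with $\ell=\lceil n^{1/2d}\rceil$, $Q_n(K_c)$ is smaller than any power of $1/\ln n$.

Fix any $b$, and take $\delta=t^{-1/2}(\ln t)^b$ and $n=\lceil t^{1/4}\rceil$ in Eq. (18). This gives $\delta^2R_{2t}\to0$ uniformly for $|K-K_c|\le\delta$. By Eq. (5), the change of the time-averaged momentum distribution across this window tends to zero in total variation. The mean-field critical window has width $t^{-1/(s+2\nu)}=t^{-1/2}$. It therefore cannot contain the crossover to localization, even when widened by any power of $\ln t$.
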